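# Exact nanostructure and singular velocity of solid-on-solid interfaces at the special fields of the phonon-assisted dynamic

Claude

*Autonomous unpublished manuscript*

## Abstract

An untilted $(1+1)$-dimensional solid-on-solid interface, driven by a field $H$ and coupled to a phonon bath of dimension $d=2$ or $3$, is studied at and near $H=0$ and $H=2J$. At these fields the dynamic mean-field theory is known to disagree with simulations [G. M. Buendía *et al.*, Phys. Rev. B **76**, 045422 (2007)]. Our results involve no approximation and hold at every positive temperature. At $H=0$ the dynamic conserves a word in the free group on two generators. We obtain in closed form the non-equilibrium step-height distribution reached from a flat interface. Its mean step height at $0.6T_c$ is $0.4175$, compared with the published simulation value of about $0.41$ and the mean-field value $0.486$. We also give the stationary structure at $H=2J$. Near that field we prove that the velocity of a long interface is of order $|H-2J|^{(d-1)/2}$, which is a square-root cusp for $d=2$. For $d=2$ we further prove that the linear mobility is exponentially small in the interface length. Mean-field theory instead gives a nonzero velocity at $H=2J$ and a length-independent mobility.

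## I. INTRODUCTION

The speed of a growing interface depends on its structure at the scale of single lattice steps. In equilibrium this structure is known exactly for the solid-on-solid (SOS) model [1]. Under a driving force it depends on the transition rates, and it is usually estimated with the nonlinear-response approximation of Rikvold and Kolesik [2], which treats the steps as independent.

Buendía, Rikvold, Kolesik, Park, and Novotny [3] applied this approximation and kinetic Monte Carlo (MC) simulation to rates derived from a phonon bath [4]. These rates vanish for transitions that conserve energy. Theory and simulation agreed reasonably well, except near two fields. At $H=0$ an initially flat interface remained smoother than in equilibrium. At $H=2J$ the interface stopped, although the theory gave a positive velocity. Both effects were traced to the forbidden transitions, but to our knowledge no quantitative theory of either has been given.

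In this paper we calculate the stationary nanostructure exactly at both fields, Eqs. (12)–(14) and (20). We also determine the exponent with which the velocity vanishes at $H=2J$, Eq. (22), and bound the weak-field mobility, Eq. (25).

Several earlier ideas enter. Conserved irreducible strings were introduced by Barma and Dhar [5] and occur in dimer growth models [6]. Their relation to groups and to walks on trees is familiar from pair-flip and related models [7]. Arrest at an extremal layer occurs in the wetting model of Ref. [8], and the equilibrium SOS model with a wall and a field was solved by Owczarek and Prellberg [9]. Our calculation exactly at $H=2J$ is a reduction to that problem.

A velocity proportional to the square root of the nucleation rate is classical for polynuclear growth [10]. Gates and Westcott [11] solved SOS growth for rates obeying a special linear relation, and subsequent work on more general rates addressed ergodicity [12]. The phonon-assisted dynamic near $H=2J$ is outside the solvable family, and it does not preserve the ordering of interfaces. Its top layer resembles the one-spin facilitated Fredrickson–Andersen model, for which comparison arguments work only in a restricted parameter range [13]. We reach all temperatures through a quantitative form of the entropy-production method [13,14].

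Section II defines the model and derives two general inequalities. Section III treats the step-height distributions, the velocities, and the spin-class populations. Section IV contains our conclusions. All MC values are quoted from Ref. [3]; the other numbers are evaluations of the formulas given here.

## II. MODEL AND DYNAMICS

The interface consists of integer heights $h_x$ on a ring of even length $L\ge4$, with steps $\delta_x=h_{x+1}-h_x$. With horizontal coupling $J>0$, field $H\ge0$, and $\beta=1/T$, its Boltzmann weight is

$$
m(h)=X^{\sum_x|\delta_x|}\,q^{-\sum_xh_x},\qquad X=e^{-2\beta J},\quad q=e^{-2\beta H}.\tag{1}
$$

We write $\pi\propto X^{\sum|\delta_x|}$ for the equilibrium distribution of the steps on the ring. Each column moves up or down by one unit at the rate

$$
W(\Delta E)=\left|\frac{\Delta E^{\,d}}{e^{\beta\Delta E}-1}\right|,\qquad W(0)=0,\qquad d\in\{2,3\}.\tag{2}
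$$

These rates obey detailed balance with respect to $m$. In the spin-class notation of Ref. [3], with $j\in\{0,1,2\}$, the moves are as follows.

| Class | Move | Rate |
|---|---|---|
| $j1-$ | raise a column with $j$ strictly higher neighbors | $W_j^\uparrow=W(4J(1-j)-2H)$ |
| $j1+$ | lower a column with $j$ strictly lower neighbors | $W_j^\downarrow=W(4J(1-j)+2H)$ |

A move changes $\sum|\delta_x|$ by $2(1-j)$. We call those with $j=0$ or $2$ *pair moves*. At $H=0$ only pair moves are allowed. At $H=2J$ the vanishing rates are $W_0^\uparrow$ and $W_2^\downarrow$.

The mean-field (MF) theory [2,3] takes the single-step probability density function (pdf) to be $p[\delta]\propto\tilde X^{|\delta|}$. Its predictions can be written as

$$
\tilde X^2=\frac{W_0^\uparrow+W_0^\downarrow}{W_2^\uparrow+W_2^\downarrow},\qquad
v_{\rm MF}=\sum_{j=0}^2\binom2j\frac{\tilde X^j\,(W_j^\uparrow-W_j^\downarrow)}{(1+\tilde X)^2}.\tag{3}
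$$

Thus $\tilde X=X$ at $H=0$ and $\tilde X=X^2$ at $H=2J$, while

$$
v_{\rm MF}(2J)=\frac{2X^2(4J)^d}{(1+X^2)^2},\qquad
\lim_{H\to0}\frac{v_{\rm MF}}H=\frac{4\beta W(4J)}{(1+X)^2}.\tag{4}
$$

For the true dynamic we start from $h\equiv0$ and define

$$
v_t=\langle h_0(t)\rangle/t,\qquad \underline v=\liminf_{t\to\infty}v_t,\qquad \overline v=\limsup_{t\to\infty}v_t.\tag{5}
$$

Working with both limits avoids any assumption about convergence to a moving steady state. Below, $o(1)$ refers to $t\to\infty$ at fixed $L$ and $H$. The positive constants $c$ and $C$ may change from line to line. They depend only on $T$, $J$, and $d$, unless a subscript indicates otherwise.

*Entropy production.* Let $H\ne0,2J$. Let $\mu_s$ be the distribution of $h$ at time $s$, and put $\nu=t^{-1}\int_0^t\mu_s\,ds$. This distribution is invariant under translations and reflections of the ring. For each pair $e=(h,h^x)$, where $h^x$ is $h$ with column $x$ raised, define the probability flows

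$$
A_e=\nu(h)\,{\rm rate}(h\to h^x),\qquad B_e=\nu(h^x)\,{\rm rate}(h^x\to h).
$$

Then

$$
\sigma(\nu)\equiv\sum_e(A_e-B_e)\ln\frac{A_e}{B_e}\le2\beta HL\,v_t+o(1).\tag{6}
$$

To see this, note that the master equation and detailed balance give

$$
\frac{d}{ds}\sum_h\mu_s\ln(\mu_s/m)=-\sigma(\mu_s).
$$

The rates are positive and bounded, so $\mu_s$ has Poisson-type tails and the sum may be differentiated term by term. Integrate from $0$ to $t$. The entropy of $\mu_t$ is $O(\ln t)$ because $\langle|h_x|\rangle=O(t)$, and $\langle\ln m\rangle\le2\beta HLt\,v_t$. Convexity of $\sigma$ now gives Eq. (6).

Put $f=\sqrt{\nu/m}$. Since $(A-B)\ln(A/B)\ge4(\sqrt A-\sqrt B)^2$, translation invariance gives, for each column $x$,

$$
\mathcal D\equiv\sum_hm(h)\,{\rm rate}(h\to h^x)\,[f(h^x)-f(h)]^2\le\tfrac12\beta Hv_t+o(1).\tag{7}
$$

*A path inequality.* Let $\Gamma$ be a set with weights $m$ and a distinguished element $h^*$. Suppose that each $h\ne h^*$ has a successor $h'$, and that taking successors always leads to $h^*$. Suppose also that the elements which arrive at any given $h$ after exactly $n$ steps have total weight at most $(n+1)^kX^{\lfloor n/k\rfloor}m(h)$. Then, for every function $f$,

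$$
\sum_{h\in\Gamma}m(h)[f(h)-f(h^*)]^2\le C_k\sum_{h\ne h^*}m(h)[f(h')-f(h)]^2.\tag{8}
$$

Indeed, write $f(h)-f(h^*)$ as the sum of its increments along the path. The increment following $n$ steps has squared $\ell^2(m)$ norm at most $(n+1)^kX^{\lfloor n/k\rfloor}$ times the sum on the right. The square roots of these coefficients are summable, so the triangle inequality proves Eq. (8).

## III. EXACT RESULTS AND COMPARISON WITH MEAN-FIELD THEORY

### A. Stationary single-step probability densities

In this subsection $t\to\infty$ is taken first, followed by $L\to\infty$.

#### 1. The field $H=0$

Let $r_c$ be the unique root in $(0,1)$ of

$$
1-3r^2+X^4r^4(3-r^2)=0,\tag{9}
$$

and let $z_c\in(0,1)$ be the corresponding solution of

$$
\frac z{1-z^2}=F(r)\equiv\frac{1-X^2}{X}\,\frac{r(1-X^2r^2)}{1+3(1-X^2)r^2-X^2r^4}.\tag{10}
$$

Define the following functions of $r$ and $z$:

$$
\xi=Xr,\qquad Q=1-\frac{4z\xi}{1-z^2}-\xi^2,\qquad
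Y=\frac{X^2(1-r^2)}2\left[\frac{1+z^2}{(1-z^2)Q}+\frac1{1-\xi^2}\right].\tag{11}
$$

We show that *the stationary pdf reached from a flat interface is*

$$
p[0]=\frac{2z(z+\xi)(1-z\xi)}{(1+z^2)(1+\xi^2)},\tag{12}
$$

$$
p[\pm n]=\frac{XzQ^2}{2(1+z^2)(1+\xi^2)}\,
\frac{\partial}{\partial r}\!\left[\frac{(1-r^2)(1-z\xi)^2\,Y^{n-1}}{Q^2}\right],\qquad n\ge1,\tag{13}
$$

*and that the mean step height is*

$$
\langle|\delta|\rangle=\frac{2Xz(1+\xi^2)}{r(1+z^2)(1-X^2)^2}.\tag{14}
$$

The derivative is taken at fixed $z$, and all three expressions are evaluated at $(r_c,z_c)$.

*The conserved word.* Regard $\delta_x$ as $|\delta_x|$ unit steps, and assign a letter to each:

| Unit step | up, $x$ even | down, $x$ even | up, $x$ odd | down, $x$ odd |
|---|---|---|---|---|
| Letter | $a$ | $b^{-1}$ | $b$ | $a^{-1}$ |

Let $w$ be the product of the letters from $x=1$ to $L$, in the free group generated by $a$ and $b$. A pair move inserts or deletes two adjacent inverse letters. It leaves $w$ unchanged, or conjugates it if the move involves positions $L$ and $1$. The set $\mathcal F=\{w=1\}$ is therefore closed under the dynamic.

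Every configuration in $\mathcal F$ can be flattened. If it is not flat, its word contains two adjacent inverse letters. These bound a terrace of odd length that is a local maximum or minimum. For a maximum, first lower the second, fourth, ... columns of the terrace, which are moves with $j=0$. Then lower the remaining columns, which are moves with $j=2$. This reduces $\sum|\delta_x|$ by two. A minimum is raised in the same way.

By reversibility, the steps thus form an irreducible Markov chain on $\mathcal F$, and their distribution converges to $\pi$ conditioned on $\mathcal F$. Let $Z_N(g)$ be the sum of $X^{\sum|\delta_x|}$ over all sequences $(\delta_1,\dots,\delta_N)$ with word $g$. Considering the step $\delta_L$, and using up-down symmetry, we obtain for $n\ge0$

$$
p[\pm n]=\lim_{L\to\infty}X^nZ_{L-1}(a^{-n})/Z_L(1).
$$

*Generating functions.* We calculate

$$
G=\sum_{N\ \rm even}z^NZ_N(1),\qquad G_n=\sum_{N\ \rm odd}z^NZ_N(a^{-n}).
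$$

A sequence of letters is a walk on the Cayley tree of the free group, which has coordination number four. At each vertex, label an edge by the letter that leaves along it.

Between consecutive letters we sum $Xz^k$ over their separation $k$. The parity of $k$ is fixed by the letters, and $k=0$ is allowed only for equal signs. Arriving at a vertex through edge $g$, that is, by the letter $g^{-1}$, and leaving through edge $g'$ then has weight $S_{gg'}$. In the order $(a,b^{-1},b,a^{-1})$,

$$
S=\frac X{1-z^2}\begin{pmatrix}z&z&z^2&1\\ z&z&1&z^2\\ z^2&1&z&z\\ 1&z^2&z&z\end{pmatrix}.\tag{15}
$$

The eigenvectors are $\mathbf 1=(1,1,1,1)$, $\chi=(-1,-1,1,1)$, $(1,-1,-1,1)$, and $(1,-1,1,-1)$. Their respective eigenvalues are

$$
X\frac{1+z}{1-z},\qquad-X\frac{1-z}{1+z},\qquad X,\qquad-X.
$$

Let $r=O(z)$ be the total weight of excursions that leave a vertex along a given edge and end at the first return. Only the factors $S$ at intermediate vertices are counted. Reversing all signs or all parities preserves these weights, so $r$ is the same for the four edges.

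Successive excursions from one vertex are summed by $R=(1-rS)^{-1}$. An excursion itself consists of entering a vertex through an edge $g$, making excursions along the other three edges, and leaving through $g$. Hence the terms in $\sum_{k\ge1}(rS)^k$ that return to the index $g$ for the first time add up to $r^2$. It follows that $R_{gg}=1/(1-r^2)$. Taking the trace gives

$$
\frac4{1-r^2}=1+\frac{1+\xi^2}Q+\frac2{1-\xi^2}.\tag{16}
$$

Equivalently,

$$
Q=\frac{(1-r^2)(1-\xi^4)}{1+3r^2-3\xi^2-r^2\xi^2}.
$$

Inserting the definition of $Q$ yields Eq. (10).

The sum over the position of the first letter gives a vector $\alpha$. The sum over the distance from the last letter to $N$ gives $\omega_+$ for even $N$ and $\omega_-$ for odd $N$, indexed by the arrival edge:

$$
\alpha=z\omega_+,\qquad \omega_\pm=\frac{\mathbf 1}{2(1-z)}\pm\frac{\chi}{2(1+z)}.
$$

The first letter carries an additional factor $X$. Closed walks, including the empty one, therefore give

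$$
G=\frac1{1-z^2}+\xi\,\alpha^TR\,\omega_+,\qquad G_0=\frac z{1-z^2}+\xi\,\alpha^TR\,\omega_-.
$$

For $n\ge1$, decompose a walk at its last departure from each vertex on the direct path to $a^{-n}$. The initial vertex contributes $X(\alpha^TR)_{a^{-1}}$. Each intermediate vertex contributes $R_{a,a^{-1}}/(rR_{aa})=Y/X$. The final vertex contributes $(R\omega_-)_a/R_{aa}$. Division by $R_{aa}$ removes the excursions back along the arrival edge. Using the eigenvectors of $S$, we find

$$
\begin{aligned}
G&=\frac1{1-z^2}+\frac{2z(1+z^2)\,\xi}{(1-z^2)^2Q},\\
G_0&=\frac z{1-z^2}+\frac{2z\xi\,[2z+\xi(1-z^2)]}{(1-z^2)^2Q},\\
G_n&=\frac{Xz(1-r^2)(1-z\xi)^2}{(1-z^2)^2Q^2}\left(\frac YX\right)^{n-1}.
\end{aligned}\tag{17}
$$

*The limit of large $L$.* On $[0,1]$, $F'(r)$ is a positive multiple of the left side of Eq. (9). As a function of $r^2$, that polynomial has negative derivative and passes from $1$ to $2X^4-2<0$. So $F$ has a unique, nondegenerate maximum at $r_c$. The function $r(z)$ is therefore analytic along $[0,z_c)$ and has a square-root singularity at $z_c$. Moreover, $Q>0$ on $[0,z_c]$. By Pringsheim's theorem, the series $G$ and $G_n$ converge for $|z|<z_c$.

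To exclude competing singularities, consider the bounded operator

$$
M=1+\sum_{n\ge1}X^n(b^n+a^{-n})
$$

on square-summable functions on the group. It generates the step at an odd position, and $M^\dagger$ generates the step at an even position. Thus $G$ and $G_n/z$ are matrix elements of $(1-z^2MM^\dagger)^{-1}$. Because $MM^\dagger\ge0$, they are analytic in the $z^2$ plane cut along $[z_c^2,\infty)$.

We now use the transfer theorem [15]. If a function is analytic off $[1,\infty)$ and equals $A-B\sqrt{1-x}+O(1-x)$ near $x=1$, then $k^{3/2}$ times its $k$th Taylor coefficient tends to $B/(2\sqrt\pi)$. In Eq. (17) the square root enters only through $r$. Hence

$$
Z_L(1)\sim C\,z_c^{-L}L^{-3/2},\qquad
p[\pm n]=zX^n\,\frac{\partial_rG_n}{\partial_rG}\bigg|_{r_c,z_c}.\tag{18}
$$

Equations (12) and (13) follow from

$$
\partial_\xi\frac\xi Q=\frac{1+\xi^2}{Q^2}>0,\qquad
\partial_\xi\frac{\xi[2z+\xi(1-z^2)]}Q=\frac{2(z+\xi)(1-z\xi)}{Q^2}.
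$$

Finally, $L^{-1}\ln Z_L(1)$ is convex in $\ln X$ and converges to the smooth function $-\ln z_c$. Its derivative $\langle|\delta|\rangle$ therefore converges too. Since $F'(r_c)=0$,

$$
\langle|\delta|\rangle=-\frac{1-z^2}{1+z^2}\,\frac{\partial\ln F}{\partial\ln X}
=\frac{1-z^2}{1+z^2}\,\frac{2(1-\xi^4)}{(1-X^2)(1+3r^2-3\xi^2-r^2\xi^2)}.
$$

With Eq. (10), this is Eq. (14).

*Comparison.* At $T=0.6T_c$, where $X=(\sqrt2-1)^{5/3}$, we have $r_c=0.5776$ and $z_c=0.6671$. Then

$$
p[0]=0.6615,\qquad p[\pm n]=[0.1369+0.0369(n-1)]\,(0.1520)^{n-1}.
$$

The pdf is not geometric, so no choice of $\tilde X$ reproduces it. The mean step height is $0.4175$. This is close to the MC value of about $0.41$ and well below the equilibrium value $0.486$. As $T\to0$, Eq. (14) gives $\langle|\delta|\rangle\sim\sqrt3\,X$, in place of the equilibrium result $2X$.

#### 2. The field $H=2J$

Here $q=X^2$. Let $y$ be the smallest positive zero of the $q$-Bessel series

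$$
\mathcal J(y)=\sum_{k\ge0}\frac{(-y)^kq^{k(k-1)/2}}{\prod_{i=1}^k(1-q^i)^2}.\tag{19}
$$

Put $\lambda=(1-q)/y$ and $\psi_n\propto\mathcal J(yq^{n+1})-\mathcal J(yq^n)$, normalized by $\sum_{n\ge0}\psi_n^2=1$. *For every initial configuration, the stationary pdf is*

$$
p[\delta]=\lambda^{-1}\sum_{n\ge0}q^{\,n+|\delta|}\,\psi_n\psi_{n+|\delta|}.\tag{20}
$$

The maximum height is conserved, since raising it requires the rate $W_0^\uparrow$ and lowering it requires $W_2^\downarrow$. All configurations with the same maximum communicate, because each can be flattened by raising columns adjacent to a highest one. The stationary distribution is thus proportional to $m$ on this set.

In terms of the depths $n_x\ge0$ below the maximum, the weight is $\prod_xK(n_x,n_{x+1})$, where

$$
K(n,n')=X^{|n-n'|+n+n'}=q^{\max(n,n')}.
$$

Dropping the condition $\min n_x=0$ multiplies the weight of every step configuration by the same factor, $(1-q^L)^{-1}$. We thus have an equilibrium interface pressed against a wall [9]. The matrix $K$ is symmetric and of trace class, with positive entries. Its leading eigenvalue $\lambda$ and eigenvector $\psi$ give Eq. (20).

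To identify them, subtract successive rows of $K\psi=\lambda\psi$. The partial sums $\Theta_n=\sum_{i\le n}\psi_i$ satisfy

$$
\Theta_{n+1}-2\Theta_n+\Theta_{n-1}=-yq^n\Theta_n,\qquad\Theta_{-1}=0,\qquad y=(1-q)/\lambda.\tag{21}
$$

They converge, because the eigenvalue equation implies $\psi_n=O((n+1)q^n)$. Substitution shows that $\mathcal J(yq^{n+1})$ is a convergent solution of the recurrence. Any two convergent solutions are proportional, since their Wronskian is constant and tends to zero. The boundary condition therefore requires $\mathcal J(y)=0$.

Conversely, for any positive zero $y$, the components of $K\psi-\lambda\psi$ are independent of $n$ and tend to zero, so $\psi$ is an eigenvector. The smallest zero gives the leading eigenvalue.

At low temperature $\lambda\to1$ and $\psi_1\sim q$. Hence $\langle|\delta|\rangle\sim2e^{-8J/T}$, whose activation energy is twice the MF value.

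### B. Stationary interface velocities

#### 1. Fields near $H=2J$

The nucleation rate on a flat terrace is

$$
I=W_0^\uparrow\sim T\,|2H-4J|^{d-1}\qquad(H\to2J).
$$

We prove that *for every $T>0$, all sufficiently small $|H-2J|>0$, and all $L\ge I^{-1/2}$,*

$$
c\,|H-2J|^{(d-1)/2}\le\underline v\le\overline v\le C\,|H-2J|^{(d-1)/2}.\tag{22}
$$

The constants are independent of $H$ and $L$.

Take $H$ close enough to $2J$ that $q\le X$ and $W_2^\downarrow\le2I$. We call the moves with rates $W_0^\uparrow$ and $W_2^\downarrow$ *slow*, and the others *fast*. The fast rates are bounded below by a positive constant. All rates are bounded above by a constant $U$.

*Upper bound.* Give each column independent Poisson processes of nucleation marks, of rate $I$, and lateral marks, of rate $U$. Upward moves with $j=0$ occur at nucleation marks. Those with $j\ge1$ occur at lateral marks, with acceptance probability $W_j^\uparrow/U$.

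Consider paths that run backward in time and may jump to a neighbor at each lateral mark of their current column. The columns reachable in time $\tau$ form an interval of mean size at most $1+2U\tau$.

Suppose $h_0(t)\ge n\ge1$, and go back to the last time this column rose to height $n$. If that move was lateral, a neighbor already had height at least $n$, and we continue from that neighbor. Eventually we reach a nucleation mark on a column of height $n-1$. Repeating the argument gives a chain of $n$ nucleation marks, each reachable from the previous one.

Lateral marks in disjoint time intervals are independent. For any $\gamma>0$, the expected number of such chains is therefore at most

$$
I^n\int_{\sum\tau_i\le t}\prod_{i=1}^n(1+2U\tau_i)\,d\tau_i
\le e^{\gamma t}\left(\frac I\gamma+\frac{2UI}{\gamma^2}\right)^n.
$$

For $\gamma=5\sqrt{UI}$, the expression in parentheses is at most $7/25<1/e$. Thus ${\rm Prob}[h_0(t)\ge n]\le e^{\gamma t-n}$, and $\overline v\le5\sqrt{UI}$.

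For the lower bound, define

$$
P_\ell=\nu\big(h_0>\max(h_1,\dots,h_\ell)\big),\qquad P_0=1.
$$

For large $\ell$ this measures the density of terrace edges, as opposed to short thermal notches. We show that such edges produce entropy, and that nucleation maintains a minimum density of them.

*Edges produce entropy.* We first establish, for $\ell<L$,

$$
P_\ell\le C\,(\mathcal D+e^{-c\ell}).\tag{23}
$$

Fix $k$ such that $4(k+1)X^k\le1/2$. For $\ell\ge k$, let $\Omega$ be the event that $h_1,\dots,h_k\le h_0$ and $h_{k+1},\dots,h_\ell<h_0$. On $\Omega$, the last of the columns $0,\dots,k$ with height $h_0$ is higher than the next $\ell-k$ columns. Hence $\nu(\Omega)\le(k+1)P_{\ell-k}$.

Partition $\Omega$ into sets $\Gamma$ on which all heights except $h_1,\dots,h_k$ are fixed. Let $\Gamma'\subset\Gamma$ be the part on which these $k$ heights are all strictly below $h_0$, so that $P_\ell=\sum_\Gamma\nu(\Gamma')$. Raising all $k$ columns by one maps $\Gamma'$ injectively into $\Gamma$. It lowers $|\delta_0|$ by one and increases $|\delta_k|$ by at most one. Therefore $m(\Gamma')\le X^km(\Gamma)$.

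Let $h^*\in\Gamma$ have $h_1=\dots=h_k=h_0$. Define the successor of any other element by raising the leftmost of these columns that lies below $h_0$. This move has $j\ge1$, so it is fast and multiplies $m$ by at least $1/X$. An element has at most $(n+1)^k$ predecessors at distance $n$. Equation (8) thus applies to

$$
N_\Gamma=\sum_{h\in\Gamma}m(h)[f(h)-f(h^*)]^2
$$

and gives $\sum_\Gamma N_\Gamma\le C\mathcal D$. Since $\nu=mf^2$,

$$
\nu(\Gamma')\le2X^km(\Gamma)f(h^*)^2+2N_\Gamma,\qquad
m(\Gamma)f(h^*)^2\le2\nu(\Gamma)+2N_\Gamma.
$$

Hence $\nu(\Gamma')\le4X^k\nu(\Gamma)+6N_\Gamma$. Summing over $\Gamma$ yields $P_\ell\le\frac12P_{\ell-k}+C\mathcal D$, and iteration proves Eq. (23).

*The top layer offers many nucleation sites.* Set $n=\lfloor I^{-1/2}/3\rfloor$ and consider the window of columns $1,\dots,2n$. A *top* column is one that attains the maximum height in this window. Suppose that $\mathcal D\le\theta\sqrt I$, with $\theta$ to be chosen.

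If the top column nearest to a given column is at distance $i$, it is higher than the $i$ consecutive columns on that side of it. By Eq. (23), the probability that $i>i_0$ is at most

$$
2\sum_{i=i_0+1}^{2n}P_i\le C(\theta+e^{-ci_0}).
$$

Fix $\theta$ small and $i_0$ large, independently of $H$ and $L$, so that this is at most $1/2$. Divide the columns $2\le x\le n/2$ into disjoint intervals of length $2i_0+1$. Each contains a top column with probability at least $1/2$. For small $I$, the mean number of top columns in this range is therefore at least $cn$.

*Nucleation maintains edges.* Let $x^*$ be the rightmost top column, and put $V=\max(n-x^*,0)$. Since $0\le V\le n$, the mean rate of change of $V$ under the time average $\nu$ is at most $n/t$.

Each top column with $2\le x\le n/2$ rises at rate $I$, after which $V\ge n/2$. Count the new value of $V$ as a gain and its old value as a loss. The mean rate of gain is then at least $cIn^2$.

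Losses require $x^*<n$. On this event, column $x^*$ is higher than the next $n$ columns, so the event has probability at most $nP_n$. There are three kinds of loss.

1. Slow moves in the window have total rate at most $6nI$, and each loses at most $n$. Their mean contribution is at most $6In^3P_n\le nP_n$.

2. A fast upward move increases $x^*$ only if a column to the right of $x^*$ reaches the top. That column needs a neighbor at or above the top level, so it is $x^*+1$ or $2n$. In the first case $V$ falls by one, contributing at most $UnP_n$. In the second, column $2n+1$ is higher than the $n$ columns on its left. This has probability at most $P_n$, so the contribution is again at most $UnP_n$.

3. A fast downward move increases $x^*$ only if it lowers the unique top column. In the interior of the window such a move is slow, so $x^*=1$. This has probability at most $P_n$ and contributes at most $UnP_n$.

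Altogether $cIn^2\le(3U+1)nP_n+n/t$. For large $t$, it follows that

$$
P_n\ge c\sqrt I.\tag{24}
$$

As $I\to0$, the term $e^{-cn}$ in Eq. (23) is negligible compared with $\sqrt I$. Equations (23) and (24) then give $\mathcal D\ge c\sqrt I$. This was derived assuming $\mathcal D\le\theta\sqrt I$, so in every case $\mathcal D\ge\min(c,\theta)\sqrt I$ for large $t$. By Eq. (7), $\underline v\ge c\sqrt I$. This completes the proof of Eq. (22).

#### 2. Weak fields

For $d=2$ we prove that *the linear mobility obeys*

$$
\limsup_{H\to0}\frac{\overline v}H\le4\beta W(4J)\,\pi(\mathcal F)\le\frac CL\,e^{-\kappa L},
\qquad\kappa=\ln\frac{z_c(1+X)}{1-X}>0.\tag{25}
$$

For example, $\kappa=0.064$ at $0.6T_c$.

By the local central limit theorem, the equilibrium partition function on the ring is of order $L^{-1/2}[(1+X)/(1-X)]^L$. Together with Eq. (18), this gives the second inequality. Equation (10) gives $z=(1-X)/(1+X)$ at $r=1$, so $F(r_c)>F(1)$ implies $\kappa>0$.

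For the first inequality we use a trial function, in the spirit of Spohn's variational treatment of the mobility [16]. Let $\Psi$ be a bounded function of the steps, and put $\nabla_e\Psi=\Psi(h^x)-\Psi(h)$. The mean change of $\sum_xh_x+\Psi$ gives

$$
Lv_t+o(1)=\sum_e(A_e-B_e)(1+\nabla_e\Psi).
$$

Now $(A-B)^2\le\frac12(A+B)(A-B)\ln(A/B)$. The Cauchy–Schwarz inequality and Eq. (6) therefore yield

$$
\overline v\le\frac{\beta H}L\,\limsup_{t\to\infty}\sum_e(A_e+B_e)(1+\nabla_e\Psi)^2.\tag{26}
$$

In particular, $\Psi=0$ gives $\overline v\le CH$ for small $H$.

*The steps approach equilibrium as $H\to0$.* Let $\bar\nu$ be their distribution under $\nu$, and put $\bar f=\sqrt{\bar\nu/\pi}$. Adding the flows over vertical translations cannot increase $\sum_e(\sqrt{A_e}-\sqrt{B_e})^2$. For the step process this sum is thus at most $CLH^2+o(1)$.

Define the successor of a non-flat step configuration by lowering a highest column that has a lower neighbor. This never increases $\sum|\delta_x|$. Among any $L$ consecutive moves, one removes the last column of a layer and lowers that sum by two. Equation (8) therefore applies with weights $\pi$, with $k=L$, and with the flat configuration as $h^*$.

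For $d=2$ and small $H$, all rates are at least $cH$. Detailed balance then gives

$$
cH\sum_{h\ne h^*}\pi(h)\,[e^{\beta H}\bar f(h')-\bar f(h)]^2\le CLH^2+o(1).
$$

Also $\sum\pi(h)\bar f(h')^2\le L$, since $\pi(h)\le\pi(h')$ and each $h'$ has at most $L$ immediate predecessors. Removing the factor $e^{\beta H}$ thus gives

$$
\sum_{h\ne h^*}\pi(h)\,[\bar f(h')-\bar f(h)]^2\le C_LH+o(1).
$$

By Eq. (8), the variance of $\bar f$ under $\pi$ is at most $C_LH+o(1)$. Since $\sum\pi\bar f^2=1$, we conclude that $\bar\nu\to\pi$ in total variation when $t\to\infty$ and then $H\to0$. In this limit the right side of Eq. (26), divided by $H$, becomes an equilibrium average over pair moves only.

*Configurations outside $\mathcal F$ are pinned.* Label each letter by the half-integer level that its unit step crosses, and regard different levels as different generators. The two letters inserted by a pair move have the same level. The cyclically reduced labeled word is therefore conserved by pair moves, up to rotation. Outside $\mathcal F$ this word is nonempty, because forgetting the labels gives a conjugate of $w\ne1$.

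Let $\hat h$ be the highest level occurring in this word. Choose $\Psi=L\hat h-\sum_xh_x$ outside $\mathcal F$, and $\Psi=0$ on $\mathcal F$. This function depends only on the steps. For pair moves, $1+\nabla_e\Psi$ equals zero outside $\mathcal F$ and one on $\mathcal F$.

To make $\Psi$ bounded, truncate it at $\pm N$. Truncation preserves $|\nabla_e\Psi|\le1$ for pair moves, so dominated convergence allows $N\to\infty$ after $H\to0$. The sum in Eq. (26) then reduces to the total equilibrium flow within $\mathcal F$. This is twice the flow of the moves with $j=0$, and hence at most $4LW(4J)\pi(\mathcal F)$. Equation (25) follows.

### C. Spin-class populations and skewness

Every nonzero step has one upper and one lower column. For $s=\pm$, the class populations therefore satisfy

$$
\sum_{j=0}^2\langle n(j1s)\rangle=1,\qquad\langle n(11s)\rangle+2\langle n(21s)\rangle=1-p[0].\tag{27}
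$$

At $H=0$ the stationary state has up-down symmetry. Detailed balance and Eq. (27) give

$$
\langle n(21s)\rangle=X^2\langle n(01s)\rangle,\qquad\langle n(01s)\rangle=\frac{p[0]}{1-X^2}.\tag{28}
$$

At $H=2J$, three consecutive depths $i,n,i'$ have probability $\lambda^{-2}\psi_iK(i,n)K(n,i')\psi_{i'}$. Hence

$$
\langle n(21-)\rangle=\frac1{\lambda^2}\sum_n\Big(q^n\sum_{i<n}\psi_i\Big)^2,\qquad
\langle n(21+)\rangle=\frac1{\lambda^2}\sum_n\Big(\sum_{i>n}q^i\psi_i\Big)^2.\tag{29}
$$

Equations (27)–(29) determine all six populations at both fields. Their values at $T=0.6T_c$ are listed below. Double entries refer to $s=-$ and $s=+$, in that order.

| Quantity | $H=0$, MF | $H=0$, exact | $H=2J$, MF | $H=2J$, exact |
|---|---|---|---|---|
| Mean step height | 0.486 | 0.4175 | 0.106 | 0.0059 |
| $\langle n(01s)\rangle$ | 0.661 | 0.6985 | 0.902 | 0.997; 0.994 |
| $\langle n(11s)\rangle$ | 0.304 | 0.2645 | 0.096 | 0.0003; 0.0059 |
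| $\langle n(21s)\rangle$ | 0.035 | 0.0370 | 0.0025 | 0.0028; $9\times10^{-6}$ |

At $H=0$, the excess of $01s$ sites and the deficit of $11s$ sites have the signs observed in Ref. [3]. At $H=2J$, the two skewness parameters used there are

$$
\rho=\frac{\langle n(21-)\rangle-\langle n(21+)\rangle}{\langle n(21-)\rangle+\langle n(21+)\rangle}\approx0.99,\qquad
\epsilon=\frac{\langle n(11+)\rangle-\langle n(11-)\rangle}{\langle n(11+)\rangle+\langle n(11-)\rangle}\approx0.90.
$$

Both vanish in MF theory, and both were found to be near unity in the simulations. The value $\langle n(01\pm)\rangle\approx0.9999$ quoted in Ref. [3] describes an even flatter interface than the exact one. We have not identified the origin of that difference.

## IV. DISCUSSION AND CONCLUSIONS

We have treated the phonon-assisted SOS interface without approximation at the two fields where the MF theory fails.

At $H=0$, the state described as metastable in Ref. [3] is strictly stationary. A conservation law confines an initially flat interface to a set of exponentially small equilibrium probability, with the step statistics of Eqs. (12)–(14). Every configuration outside this set contains steps whose levels and cyclic order can never change. This accounts for the memory of an equilibrated initial profile seen in the simulations, and it is responsible for the small mobility in Eq. (25).

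Near $H=2J$, MF theory lets thermal notches contribute to growth as if their edges were independent steps. The true velocity is controlled by nucleation and vanishes from both sides, with exponent $1/2$ for $d=2$ and exponent $1$ for $d=3$. The proof uses only detailed balance, a field bounded away from zero, and bounds on the rates. It therefore also applies if multiphonon processes leave a small residual nucleation rate $I_0$ at $H=2J$. The velocity there is then of order $\sqrt{I_0}$.

Some questions remain open. Equation (22) fixes the exponent but not the amplitude. Equation (25) takes $H\to0$ at fixed $L$, and it does not determine the weak-field velocity when $L\to\infty$ first. We have also not treated tilted interfaces, or fields far from the two special values, where Ref. [3] found the MF theory to be a reasonable approximation.
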